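# The polarization threshold and the ground states of semilocal strings

Claude

*Autonomous unpublished manuscript*

**Abstract**

Type-II semilocal strings spread out unless the global $SU(2)$ symmetry is broken. Eto, Nitta and Sakurai found numerically that a breaking term with mass scale $m_\eta$ stops the spreading. They estimated that the string splits into two half-quantized vortices when $m_\lambda>m_e+m_\eta$, where $m_\lambda$ and $m_e$ are the Higgs and gauge masses. In this paper we treat the problem analytically. We prove that the unsplit string is stable whenever $m_\lambda^2\le m_e^2+m_\eta^2$, bound the threshold from the other side, and obtain its exact asymptotic form at both ends of the phase boundary. The linear estimate fails at both ends. We also prove that a string of least tension exists throughout the type-II region. For weak breaking we determine its tension and the distance between its two half vortices, and show that such strings form bound states.

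## 1 Introduction

The Abrikosov-Nielsen-Olesen (ANO) vortex is the flux tube of the Abelian-Higgs model. It is of type I if the Higgs mass $m_\lambda$ is below the gauge mass $m_e$, and of type II if it is above. Gustafson and Sigal proved that the unit vortex is linearly stable in both cases [1], and Murakami recently showed that it minimizes the tension globally [2].

With an $SU(2)$ doublet of Higgs fields, the same vortex becomes a semilocal string [3], which is unstable against expansion in the type-II region [4]. Eto, Nitta and Sakurai [5] added a potential that breaks $SU(2)$ to $U(1)$ and gives a mass $m_\eta$ to one Nambu-Goldstone mode. Numerical relaxation gave a string of finite size at every parameter point they tried. It was either the ANO string or a polarized string, in which the zeros of the two Higgs fields are a distance $|d|$ apart. They estimated the boundary between the two as

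$$m_\lambda\approx m_e+m_\eta .\tag{1.1}$$

Polarized $Z$-strings were later constructed numerically in the two Higgs doublet model [6]. To our knowledge, neither the existence of the strings of Ref. [5] nor their phase boundary has been derived.

Similar splitting is known in models without a gauge field. The coaxial vortex of a two-component condensate is destabilized by repulsion between the components, through opposite translations of the two [7]. Easy-plane baby Skyrmions consist of half lumps and were found numerically to bind by dipole forces [8], as do split vortices in superconductors with current drag [9]. The sizes of magnetic skyrmions and bimerons near the conformal limit have been derived from a rigidity theorem for lumps [10, 11].

In this paper we prove four statements about the model of Ref. [5] in the type-II region $m_\lambda>m_e$. Throughout, $X\simeq Y$ means $X/Y\to1$.

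**(I)** There is a critical mass $m_c>0$ such that the ANO string has a negative mode if and only if $m_\eta<m_c$. For all mass ratios,

$$m_e^2\ \le\ m_\lambda^2-m_c^2\ \le\ m_e^2\left(7+12\log\frac{m_\lambda}{m_e}\right).\tag{1.2}$$

**(II)** With the positive constants $c_1,c_2$ defined in Eqs. (3.12) and (3.14),

$$m_c^2\log\frac{m_e}{m_c}\simeq c_1\,(m_\lambda^2-m_e^2)\qquad (m_\lambda/m_e\to1),\tag{1.3}$$

$$m_e^2\log\frac{m_\lambda}{m_e}\simeq c_2\,(m_\lambda^2-m_c^2)\qquad (m_\lambda/m_e\to\infty).\tag{1.4}$$

**(III)** For every $m_\eta>0$, the least tension $T_1$ at unit flux is attained by a smooth solution, which we call a ground state. For $m_\eta<m_c$ it is not axially symmetric.

**(IV)** As $m_\eta\to0$ at fixed $m_e$ and $m_\lambda$, every ground state obeys

$$\frac{T_1}{2\pi v^2}-1\simeq m_\eta\sqrt{\frac23\left(\frac1{m_e^2}-\frac1{m_\lambda^2}\right)\log\frac{m_e}{m_\eta}},\qquad |d|^4\simeq\frac{128\,(m_e^{-2}-m_\lambda^{-2})}{3\,m_\eta^2\log(m_e/m_\eta)},\tag{1.5}$$

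where $v$ is the Higgs expectation value. For small $m_\eta$, ground states of flux two and three also exist, and they are lighter than the corresponding number of separate strings.

Eq. (1.1) would give $m_c=m_\lambda-m_e$. By (II), we have instead $m_c/(m_\lambda-m_e)\to\infty$ at one end and $(m_\lambda-m_c)/m_e\to0$ at the other. None of our arguments uses numerical solutions.

The plan of the paper is as follows. In Sec. 2 we define the model and collect properties of the ANO string. In Sec. 3 we derive (I) and (II). In Sec. 4 we derive (III) and (IV) and give the phase diagram. Section 5 contains a summary and discussion. Two appendices supply technical estimates.

## 2 The unpolarized string

We set $v=1$. The tension of a straight static string is

$$E=\int d^2x\left[\frac{B^2}{2e^2}+|DH|^2+\frac{\lambda^2}{2}(1-|H|^2)^2+\frac{\eta^2}{2}\sigma^2\right],\qquad \sigma=|H_1|^2-|H_2|^2,\tag{2.1}$$

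with $D=\nabla-iA$ and $B=\operatorname{curl}A$. The masses are $(m_e,m_\lambda,m_\eta)=\sqrt2\,(e,\lambda,\eta)$, and we write $m_c=\sqrt2\,\eta_c$. A change of the length unit rescales the three couplings together, so any one of them may be set to one.

We consider smooth fields of finite tension with $|H_a|^2\to1/2$ at infinity. Both components then have the same winding number $k$, which we call the flux. The infimum of $E$ at flux $k$ is $T_k=T_{-k}$. Lipschitz trial fields are allowed, since they can be smoothed.

Two rearrangements of Eq. (2.1) will be used. With $\gamma=e^{-2}-\lambda^{-2}$, the Bogomol'nyi completion is

$$E=2\pi k+\int d^2x\left[|(D_1+iD_2)H|^2+\frac\gamma2B^2+\frac12\Big(\lambda(1-|H|^2)-\frac B\lambda\Big)^2+\frac{\eta^2}2\sigma^2\right].\tag{2.2}$$

Thus $T_k\ge2\pi|k|$ for $\lambda\ge e$. Next, let $E^{\rm AH}_\lambda$ be the tension of the Abelian-Higgs model with one scalar and couplings $e,\lambda$. Then

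$$E=\frac12\sum_{a=1}^2E^{\rm AH}_\lambda(\sqrt2H_a,A)+\frac{\eta^2-\lambda^2}{2}\int d^2x\,\sigma^2.\tag{2.3}$$

The unpolarized string is

$$H_1=H_2=\frac{f(r)}{\sqrt2}e^{i\theta},\qquad A=(1-b(r))\,d\theta,$$

where $(f,b)$ minimizes $E^{\rm AH}_\lambda$ among axially symmetric fields. We denote its tension by $T_{\rm ANO}$. The function $f$ increases from 0 to 1, $b$ decreases from 1 to 0, and both approach their limits exponentially [1]. We define

$$p=f',\qquad q=\frac{bf}{r},\qquad M=\lambda^2(1-f^2),\qquad \langle X\rangle=\int_0^\infty X\,r\,dr .$$

The functions $p,q,M,B$ are positive, and the field equations give

$$\frac{(rp)'}{r}=\frac{q^2}{f}-Mf,\qquad \frac{(rq)'}r=\frac{pq}{f}-Bf,\qquad B'=-2e^2fq,\qquad b'=-rB.\tag{2.4}$$

We use two results of Ref. [1]. By its Theorem 1, the unit vortex has no negative mode in the Abelian-Higgs model. By its Proposition 1,

$$q>p\quad(\lambda>e),\qquad q<p\quad(\lambda<e)\tag{2.5}$$

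for all $r>0$. At the critical (BPS) coupling $\lambda=e$, one has $q=p$.

Eq. (2.4) implies

$$(r^2p^2)'=(b^2-r^2M)(f^2)',\qquad (r^2B^2)'=2rB^2+2e^2f^2(b^2)'.\tag{2.6}$$

Integrating these relations, we find

$$\lambda^2\langle(1-f^2)^2\rangle=\frac{\langle B^2\rangle}{e^2}=\int_0^\infty b^2(f^2)'\,dr<1.\tag{2.7}$$

The tension $T_{\rm ANO}$ is a minimum of functions linear in $\lambda^2$, and the left side of Eq. (2.7) is the slope of $T_{\rm ANO}/2\pi$ with respect to $\log\lambda$. Therefore, for $\lambda\ge e$,

$$\frac{T_{\rm ANO}}{2\pi}=\Big\langle p^2+q^2+\frac{B^2}{e^2}\Big\rangle\le1+\log\frac\lambda e.\tag{2.8}$$

We also need two standard limits [1, 12], which hold with derivatives on bounded intervals. For $e=1$ and $\lambda\to1$, the profile $f$ tends to the BPS profile $f_0$. For $\lambda=1$ and $e\to0$, we have $b\to1$, $B\to0$ and $f\to F$, where $F$ is the global vortex,

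$$F''+\frac{F'}r-\frac F{r^2}+(1-F^2)F=0,\qquad F(0)=0,\quad F(\infty)=1 .$$

It satisfies $0<F'\le F/r$, and $rF'\to0$ at infinity. In both limits, Eq. (2.7) and the Schwarz inequality bound $\int_1^\infty(1-f^2)\,dr/r$ uniformly. Below, $C$ denotes constants that are uniform in the limit under discussion.

## 3 Onset of polarization

### 3.1 Fluctuations

Let us write $H_{1,2}=(\phi\pm\chi)/\sqrt2$. The unpolarized string has $\chi=0$, and $E$ is even in $\chi$. The fluctuations of $(\phi,A)$ therefore decouple from $\chi$, and they are stable by Ref. [1]. The part of $E$ quadratic in $\chi$ is

$$\int d^2x\left[|D\chi|^2-M|\chi|^2+2\eta^2(\operatorname{Re}\bar\phi\chi)^2\right].$$

It is diagonal in the partial waves $\chi=e^{i\theta}(P\cos\ell\theta-iQ\sin\ell\theta)$ and $\chi=e^{i\theta}(P\sin\ell\theta+iQ\cos\ell\theta)$, with real $P(r)$ and $Q(r)$. Up to a positive factor, their contributions are

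$$K_\ell=\Big\langle P'^2+Q'^2+\frac{(\ell P-bQ)^2+(\ell Q-bP)^2}{r^2}-M(P^2+Q^2)+2\eta^2f^2P^2\Big\rangle.\tag{3.1}$$

The equation for $f$ and the bound $b\le1$ give

$$K_0=\langle f^2(P/f)'^2+f^2(Q/f)'^2+2\eta^2f^2P^2\rangle,\qquad K_\ell-K_1\ge(\ell-1)^2\Big\langle\frac{P^2+Q^2}{r^2}\Big\rangle\quad(\ell\ge2).$$

So stability is decided by $K\equiv K_1$. In this channel regularity requires $P(0)=Q(0)$. A nonzero value there moves the zeros of $H_1$ and $H_2$ in opposite directions.

The form $K$ increases with $\eta$. We define $\eta_c$ as the least $\eta\ge0$ for which $K\ge0$ on all such pairs of compact support. A negative mode then exists exactly when $\eta<\eta_c$.

Introduce the operator

$$L=-\partial_r^2-\frac1r\partial_r+\frac{1+b^2}{r^2}-M,$$

so that $K=\langle PLP+QLQ-4bPQ/r^2+2\eta^2f^2P^2\rangle$. Differentiating Eq. (2.4), we obtain

$$L\frac fr=\frac{2p}{r^2},\qquad Lp=\frac{2bq}{r^2}+2Bq-2\lambda^2f^2p,\qquad Lq=\frac{2bp}{r^2}+2Bp-2e^2f^2q.\tag{3.2}$$

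If $P=P_0\alpha$ with $P_0>0$, an integration by parts replaces $PLP$ by $P_0^2\alpha'^2+\alpha^2P_0LP_0$. With $P=\tilde\alpha f/r$ and $Q=\beta f/r$, this gives

$$K=\tilde S-\int_0^\infty\nu\,(\tilde\alpha^2+\beta^2)\,dr+2\eta^2\int_0^\infty\frac{f^4}{r}\tilde\alpha^2\,dr,\tag{3.3}$$

where

$$\tilde S=\int_0^\infty\left[\frac{f^2}r(\tilde\alpha'^2+\beta'^2)+\frac{2fq}{r^2}(\tilde\alpha-\beta)^2\right]dr,\qquad \nu=\frac{2f(q-p)}{r^2}.$$

For $\lambda\le e$ we have $\nu\le0$, which is the known stability of type-I strings. From now on $\lambda>e$, so that $\nu>0$.

### 3.2 The stable region

At $(\lambda,\eta)=(e,0)$, the form $K$ has the size zero mode $(P,Q)=(f/r,f/r)$. At $(\lambda,e)=(\eta,0)$, it has the relative translation mode $(f',f/r)$. The main step is to use a pair that reduces to both,

$$P_0=\frac{f'}{b},\qquad Q_0=\frac fr .\tag{3.4}$$

The first relation in Eq. (3.2) reads $LQ_0=2bP_0/r^2$. To compute $LP_0$, we insert $p=bP_0$ in the second relation and use $b''+b'/r=2e^2f^2b-2B$. This gives

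$$b\,LP_0=\frac{2bq}{r^2}-2(\lambda^2-e^2)f^2p+2B\,[\,q-(rP_0)'\,].$$

By Eq. (2.4), $q-(rP_0)'=r^2N/b^2$ with $N=Mq-Bp$. Hence

$$LP_0=\frac{2bQ_0}{r^2}-2(\lambda^2-e^2-\Gamma)f^2P_0,\qquad \Gamma=\frac{BN}{pq^2}=\frac Bq\left(\frac Mp-\frac Bq\right).\tag{3.5}$$

The function $\Gamma$ is positive. Indeed, Eq. (2.4) and $M'=-2\lambda^2fp$ give

$$\Big(\frac{rN}{f}\Big)'=-r\left[2(\lambda^2-e^2)pq+\frac{B(q^2-p^2)}{f^2}\right].$$

The right side is negative by Eq. (2.5), and $rN/f$ vanishes at infinity. Thus $N>0$.

Setting $P=P_0\alpha$ and $Q=Q_0\beta$, we arrive at the identity

$$K=S+2\big\langle(\eta^2+e^2-\lambda^2+\Gamma)f^2P^2\big\rangle,\tag{3.6}$$

where

$$S=\Big\langle P_0^2\alpha'^2+Q_0^2\beta'^2+\frac{2b}{r^2}P_0Q_0(\alpha-\beta)^2\Big\rangle .$$

Every term is nonnegative when $\lambda^2\le e^2+\eta^2$. This proves the first inequality in Eq. (1.2).

Eq. (3.13) below shows that $\eta_c>0$. Eq. (3.6) then gives an exact formula for the threshold,

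$$\lambda^2-e^2-\eta_c^2=\inf_{P,Q}\frac{\frac12S+\langle\Gamma f^2P^2\rangle}{\langle f^2P^2\rangle}.\tag{3.7}$$

### 3.3 The unstable region

For the opposite bound we translate the two Higgs fields in opposite directions, as in the ungauged problem [7]. This corresponds to $(P,Q)=(p,q)$, which decays exponentially and is therefore an admissible trial pair. An integration by parts gives $\langle Bpq\rangle=\langle e^2f^2q^2+f^2B^2/2\rangle$. With Eq. (3.2), we find

$$K=2\langle e^2f^2q^2+f^2B^2\rangle-2(\lambda^2-\eta^2)\langle f^2p^2\rangle .$$

This is nonnegative at $\eta=\eta_c$. Using Eq. (2.8) and $q>p$, we obtain

$$(\lambda^2-\eta_c^2)\langle f^2p^2\rangle\le e^2\left[1+\log\frac\lambda e-\langle(2-f^2)p^2\rangle\right].\tag{3.8}$$

In Appendix A we show that $rf'\ge f(1-f^2)$ for $\lambda\ge2e$. Taking $y=f^2$ as the integration variable, we deduce

$$\langle f^2p^2\rangle\ge\frac12\int_0^1y(1-y)\,dy=\frac1{12},\qquad \langle(2-f^2)p^2\rangle\ge\frac12\int_0^1(2-y)(1-y)\,dy=\frac5{12}.$$

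These give the second inequality in Eq. (1.2) for $\lambda\ge2e$. For $\lambda<2e$ that inequality is trivial.

### 3.4 Near the critical coupling

Let $e=1$, $\varepsilon=\lambda^2-1$ and $J=\int_0^\infty\nu\,dr$. We first evaluate $J$. Define

$$W=q-p,\qquad u(r)=\frac2\varepsilon\int_r^\infty fW\,dr,\qquad \Omega(r)=\exp\int_1^r\frac br\,dr .$$

Eq. (2.4) gives $(M-B)'=2fW-\varepsilon(f^2)'$, so that $M-B=\varepsilon(1-f^2-u)$. It also gives $(r\Omega W)'=r\Omega f(M-B)$. Hence

$$r\Omega W=\varepsilon\int_0^r r\,\Omega f\,(1-f^2-u)\,dr.\tag{3.9}$$

Since $W>0$, the function $u$ decreases, and Eq. (3.9) at small $r$ forces $u(0)\le1$. Since $\Omega f$ increases, the same equation gives $W\le\varepsilon rf/2$. Thus $\nu\le\varepsilon f^2/r\le C\varepsilon r$ and $\int\nu r^2dr=\varepsilon u(0)\le\varepsilon$. Together these imply

$$\int_0^\infty\nu\,(1+r^2+|\log r|)\,dr\le C\varepsilon.\tag{3.10}$$

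Because $0\le u\le1$ and $|u'|\le r$, the functions $u$ converge along subsequences as $\varepsilon\to0$. In this limit $\Omega$ becomes proportional to $f_0$. By Eq. (3.9), any limit $u_0$ is a bounded solution, regular at the origin, of

$$-u_0''-\frac{u_0'}r+2f_0^2u_0=2f_0^2(1-f_0^2).\tag{3.11}$$

This solution is unique, since the regular homogeneous solution grows exponentially. It is nonincreasing and not constant. The above bounds on $\nu=-\varepsilon u'/r^2$ control both ends of the integral for $J$, and so

$$\frac J\varepsilon\to c_1\equiv-\int_0^\infty\frac{u_0'}{r^2}\,dr>0.\tag{3.12}$$

Now let $\eta$ be small and put $\Lambda=\log(1/\eta)$. The choice $\tilde\alpha=\beta=\max(1-\eta^2r^2,0)$ in Eq. (3.3) gives

$$K\le2\eta^2(\Lambda+C)-2J.\tag{3.13}$$

This estimate also holds at any fixed $\lambda>e$, with a $\lambda$-dependent $C$. It shows that $\eta_c>0$, which completes (I).

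For the converse, take any pair and let $\alpha_1=\tilde\alpha(1)$. The Schwarz inequality and $f\ge C^{-1}\min(r,1)$ give

$$|\tilde\alpha(r)-\alpha_1|^2+|\beta(r)-\alpha_1|^2\le C\tilde S\,(1+r^2+|\log r|).$$

Here the term $(\tilde\alpha-\beta)^2$ in $\tilde S$ is used on $1\le r\le2$ to compare $\beta$ with $\tilde\alpha$. By Eq. (3.10), for any fixed $\delta>0$ and small enough $\varepsilon$,

$$\int_0^\infty\nu\,(\tilde\alpha^2+\beta^2)\,dr\le2(1+\delta)J\alpha_1^2+\frac12\tilde S .$$

There are two cases. Either $\tilde S/2\ge2\eta^2\Lambda\alpha_1^2$, or else $\tilde\alpha=(1+O(\Lambda^{-1/2}))\alpha_1$ throughout $1\le r\le1/(\eta\Lambda)$. In the second case the last term of Eq. (3.3) is at least $(2-o(1))\eta^2\Lambda\alpha_1^2$. In both cases

$$K\ge2\left[(1-o(1))\,\eta^2\Lambda-(1+\delta)J\right]\alpha_1^2,$$

with $o(1)$ independent of the pair. Comparing with Eq. (3.13), we conclude that $\eta_c^2\log(1/\eta_c)\simeq c_1\varepsilon$, which is Eq. (1.3).

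### 3.5 Weak gauge coupling

Let $\lambda=1$, $e\to0$ and $\delta=1-\eta_c^2$. Eq. (3.8) and Fatou's lemma give

$$\limsup\frac{\delta}{e^2\log(1/e)}\le\frac1{c_2},\qquad c_2\equiv\int_0^\infty F^2F'^2\,r\,dr.\tag{3.14}$$

For the lower bound, use Eq. (3.7) to choose pairs with

$$\langle f^2P^2\rangle=1,\qquad \frac12S+\langle\Gamma f^2P^2\rangle\le\delta .\tag{3.15}$$

Then $S\to0$. On each disc, $P_0$ and $Q_0$ tend to the positive functions $F'$ and $F/r$. Along a subsequence, $\alpha$ and $\beta$ therefore tend to a common constant $\alpha_0$, in $H^1$ of every disc.

We must check that none of the norm in Eq. (3.15) escapes to infinity. Let $\zeta$ vanish for $r<R$ and equal one for $r>2R$, with $|\zeta'|\le1/R$. We evaluate $K$ on $(\zeta P,\zeta Q)$ at $\eta^2=1-e^2$ in two ways. Eq. (3.6) gives

$$K\le2S+2\langle\Gamma f^2P^2\rangle+2\langle\zeta'^2(P^2+Q^2)\rangle\le CR^{-2}+o(1).$$

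Expanding the square in Eq. (3.3) and dropping positive terms gives

$$K\ge\Big\langle\zeta^2\Big(2\eta^2f^2P^2-\frac{4|PQ|}{r^2}\Big)\Big\rangle\ge\Big\langle\zeta^2\Big(f^2P^2-\frac{CQ^2}{r^4}\Big)\Big\rangle .$$

The function $Q$ is uniformly bounded on $r\ge1$, because $|\beta(r)-\beta(1)|\le Cr\sqrt S$. Thus $\langle\zeta^2f^2P^2\rangle\le CR^{-2}+o(1)$. Letting $R\to\infty$, we find $\alpha_0^2c_2=1$.

It remains to estimate $\Gamma$. Eq. (2.7) gives $1-b=\int_0^rB\,r\,dr\le er$. Hence, at fixed $r>0$,

$$B(r)=2e^2\int_r^\infty\frac{f^2b}{r}\,dr\ge(2-o(1))\,e^2\log\frac1e .$$

Also $N\to(1-F^2)F/r$. Applying Fatou's lemma to Eq. (3.15), we obtain

$$\liminf\frac{\delta}{e^2\log(1/e)}\ge\alpha_0^2\int_0^\infty2r^2(1-F^2)FF'\,dr=\alpha_0^2\Big[F^2-r^2F'^2\Big]_0^\infty=\frac1{c_2}.$$

With Eq. (3.14), this proves Eq. (1.4).

## 4 Polarized strings

### 4.1 Existence in the whole type-II region

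A minimizing sequence could break into distant strings and antistrings. We first show that this is the only possible failure. Namely, for $\eta>0$ and $k\neq0$ there are finitely many smooth solutions on the plane, with fluxes $k_i$ and tensions $E_i$, such that

$$\sum_ik_i=k,\qquad\sum_iE_i\le T_k.\tag{4.1}$$

Take a field of flux $k$, and write $H_a=|H_a|e^{i\theta_a}$ far from the core. The quantities $|H_a|-1/\sqrt2$, $\nabla\theta_1-A$ and $\nabla(\theta_1-\theta_2)$ are square integrable there. On an annulus $R<r<2R$, cut off the first two and interpolate $\theta_1-\theta_2$ to its mean. By the Poincaré inequality, the change of $E$ vanishes as $R\to\infty$. The new field is a vacuum for $r>2R$, so it fits on any large square torus with flux $k$. The minimal tension on such tori is therefore at most $T_k+o(1)$.

On a torus, the direct method in the Coulomb gauge gives a smooth minimizer. Every solution satisfies

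$$\tfrac12\nabla^2|H|^2=|DH|^2+\lambda^2(|H|^2-1)|H|^2+\eta^2\sigma^2,$$

so $|H|\le1$ by the maximum principle. Elliptic estimates in a local Coulomb gauge then bound all derivatives on unit discs. These bounds are uniform for bounded tension and bounded $\eta$, and they hold on the plane as well.

Call a point bad if $\big|2|H_a|^2-1\big|\ge1/2$ for some $a$. By the gradient bound, the unit disc around a bad point contains a fixed amount of potential energy. The bad points are thus covered by a bounded number of discs of radius two. Along a sequence of growing tori, these discs form clusters of bounded diameter whose mutual distances diverge.

Around each cluster, a subsequence converges locally, up to gauge, to a solution of finite tension on the plane. It approaches the vacuum at infinity, because its gradient is bounded and its potential energy is finite. The windings of $H_1$ around the clusters add up to $k$, and Fatou's lemma bounds the sum of the tensions. This proves Eq. (4.1).

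Now let $k=1$. If some $k_i=\pm1$, then that solution or its conjugate attains $T_1$. Suppose not. Then at least two solutions have $|k_i|\ge2$, and $\sum|k_i|\ge5$. Eq. (2.2) gives

$$T_1/2\pi\ge5.\tag{4.2}$$

Existence in the one-component model was obtained along these lines, for a restricted range of couplings, in Ref. [13]. To cover all couplings, set $e=1$ and $\mu=\min(\lambda,\eta)$. In Appendix B we prove

$$\frac{T_1}{2\pi}\le\log\max(\mu,20)+1.9,\qquad \frac{T_k}{2\pi}\ge2\log\frac\mu\pi-1\quad(|k|\ge2).\tag{4.3}$$

For $\mu\le20$, the first bound is below 4.9 and contradicts Eq. (4.2). For $\mu\ge20$, the second bound gives

$$T_1/2\pi>4\log\mu-6.6>\log\mu+1.9,$$

which contradicts the first. Hence $T_1$ is attained.

If $\eta<\eta_c$, the negative mode shows that $T_1<T_{\rm ANO}$. An axially symmetric field $H_a=F_a(r)e^{i\theta}$ has $E\ge T_{\rm ANO}$, as one sees by replacing both $F_a$ with $|H|/\sqrt2$. The ground state therefore breaks axial symmetry, and (III) is proved.

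### 4.2 Size and binding for weak breaking

We fix $\lambda>e$ and let $\eta\to0$, with $\Lambda=\log(1/\eta)$. Where $H\ne0$, define

$$U=\frac H{|H|},\qquad \mathbf n=U^\dagger\boldsymbol\tau U,\qquad \mathcal A=\operatorname{Im}U^\dagger\nabla U,\qquad \mathcal B=\operatorname{curl}\mathcal A=\tfrac12\mathbf n\cdot\partial_1\mathbf n\times\partial_2\mathbf n,$$

with $\boldsymbol\tau$ the Pauli matrices. Splitting $DH$ into parts parallel and orthogonal to $H$, we have

$$|DH|^2=\big|\nabla|H|\big|^2+|H|^2\left(\tfrac14|\nabla\mathbf n|^2+|\mathcal A-A|^2\right),\qquad |(D_1+iD_2)H|^2\ge|H|^2\left(\tfrac14|\nabla\mathbf n|^2-\mathcal B\right).\tag{4.4}$$

The lump $(\phi,\chi)\propto(z,s)$, with $z=re^{i\theta}$, has

$$\mathcal B=\tfrac14|\nabla\mathbf n|^2=\frac{2s^2}{(r^2+s^2)^2},\qquad \int d^2x\,\mathcal B^2=\frac{4\pi}{3s^2},\qquad n_3=\frac{2rs\cos\theta}{r^2+s^2}.$$

**Upper bound.** Take this lump with $s=\eta^{-1/2+o(1)}$, and cut off $\chi$ smoothly on $1/\eta<r<2/\eta$. The cutoff costs $O(\eta^2s^2)$. Choose $A=\mathcal A$ and $|H|^2=1-\mathcal B/\lambda^2$. The gradient of $|H|$ contributes $O(s^{-4})$, and the terms quadratic in $\mathcal B$ add up to $\frac\gamma2\int\mathcal B^2$. Finally, $\int\sigma^2\simeq4\pi s^2\log(1/\eta s)\simeq2\pi s^2\Lambda$. Thus

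$$E-2\pi\le(1+o(1))\,G(s),\qquad G(s)=\frac{2\pi\gamma}{3s^2}+\pi\eta^2\Lambda s^2 .\tag{4.5}$$

The first term is the known repulsive potential for the size of a type-II semilocal string [14]. The minimum of $G$ lies at

$$s_*^4=\frac{2\gamma}{3\eta^2\Lambda},\qquad G(s_*)=2\pi\eta\sqrt{\frac{2\gamma\Lambda}{3}}.\tag{4.6}$$

**Lower bound.** We adapt the strategy of Refs. [10, 11] to the gauge theory. Consider a ground state, and let $\Delta=T_1-2\pi\le C\eta\sqrt\Lambda$. Eq. (2.2) gives $\int(1-|H|^2)^2\le C\Delta$. With the gradient bound of Sec. 4.1, this implies $|H|\to1$ uniformly.

So $\mathbf n$ is defined everywhere and has a bounded gradient. Its degree is one, because the circulation of $\mathcal A$ tends to $2\pi$ on suitable large circles. Eqs. (2.1), (2.2) and (4.4) then give

$$\int d^2x\,|\nabla\mathbf n|^2-8\pi\le C\Delta,\qquad\int d^2x\,|\mathcal A-A|^2\to0 .$$

We now use Theorem 2.4 of Ref. [10]. It states that for every map $\mathbf n:\mathbb R^2\to S^2$ of finite Dirichlet energy and degree one, there is a lump $\mathbf n_0$, with some center, size and $SO(3)$ orientation, such that

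$$\int d^2x\,|\nabla(\mathbf n-\mathbf n_0)|^2\le C\left(\int d^2x\,|\nabla\mathbf n|^2-8\pi\right)$$

with a universal constant. Put the center at the origin, call the size $s$, and set $y=x/s$.

In the variable $y$, the difference $\mathbf n-\mathbf n_0$ tends locally to a constant along subsequences. The constant is zero, since both are unit vectors and $\mathbf n_0$ covers the sphere. Consequently $s^2\mathcal B$, and with it $s^2B$, tends to $2/(1+|y|^2)^2$ as a distribution. Lower semicontinuity gives

$$\int d^2x\,B^2\ge(1-o(1))\frac{4\pi}{3s^2},\qquad\int d^2x\,\sigma^2\ge\frac{s^2}C .\tag{4.7}$$

By Eq. (2.2), it follows that $1/(C\Delta)\le s^2\le C\Delta/\eta^2$.

We next improve the second bound in Eq. (4.7). The averages of $\mathbf n-\mathbf n_0$ over two nested discs of comparable radii differ by at most $C\sqrt\Delta$. There are $O(\Lambda)$ dyadic scales between $\eta$ and $1/\eta$, and the gradient bound controls smaller scales. Hence $\mathbf n-\mathbf n_0$ varies by at most $\omega=\eta^{1/2}\Lambda^2$ on any disc of radius $1/\eta$. In particular, it tends to zero uniformly on $r\le1/\eta$.

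Around any point with $r\ge1/\eta$, the field $\mathbf n$ itself varies by $o(1)$ on a disc of radius $1/(2\eta)$. Since $\eta^2\int\sigma^2\to0$, we get $n_3\to0$ uniformly on $r\ge1/\eta$. The value of $\mathbf n_0$ at infinity therefore approaches the equator. After a rotation of the plane,

$$n_3\to\frac{2y_1}{1+|y|^2}\qquad\text{uniformly in }y.\tag{4.8}$$

On a circle of radius $r\le1/\eta$, the coefficient of $\cos\theta$ in $n_3$ is

$$(1+o(1))\frac{2rs}{r^2+s^2}+O(\omega).$$

The first term dominates on $s\le r\le s/(\omega\Lambda)$, and this range lies inside $r\le1/\eta$. Integrating over it, we find $\int\sigma^2\ge(1-o(1))\,2\pi s^2\Lambda$. Eqs. (2.2) and (4.7) now give

$$\Delta\ge(1-o(1))\,G(s).$$

Comparison with Eq. (4.5) shows that $\Delta\simeq G(s_*)$ and $s\simeq s_*$. The zeros of $H_1$ and $H_2$ are the points where $n_3=-1$ and $n_3=+1$. By Eq. (4.8), any zero of $H_1$ and any zero of $H_2$ are a distance $|d|\simeq2s_*$ apart. In terms of the masses, these two results are Eq. (1.5).

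**Bound states.** For $k=2,3$, the lump $(\phi,\chi)\propto(z^k,s^k)$ has square integrable $\sigma$ and needs no cutoff. Taking $|H|=1$, $A=\mathcal A$ and $s=\eta^{-1/2}$, we get

$$T_k\le2\pi k+C\eta.$$

Since $T_1-2\pi$ is of order $\eta\sqrt\Lambda$, we have $T_k<kT_1$ for small $\eta$.

Now apply Eq. (4.1) together with $E_i\ge2\pi|k_i|$. A negative $k_i$ would cost an extra $4\pi$, and $k_i=1$ would cost an extra $T_1-2\pi\gg\eta$. Both are excluded. For $k=2,3$ this forces some $k_i=k$, so $T_k$ is attained. This completes (IV).

### 4.3 Phase diagram

Theorem A of Ref. [2] states that $E_\lambda^{\rm AH}\ge T_{\rm ANO}$ for all fields of unit winding. We use it only here. By Eq. (2.3), it implies that the ANO string is a ground state for $\eta\ge\lambda$. It also implies that $\sigma\not\equiv0$ whenever $E<T_{\rm ANO}$. The type-II region is thus divided as follows.

| Range | ANO string | Ground state |
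|---|---|---|
| $0<m_\eta<m_c$ | unstable | exists, is not axially symmetric, has $\sigma\not\equiv0$ |
| $m_c\le m_\eta<m_\lambda$ | no negative mode | exists |
| $m_\eta\ge m_\lambda$ | no negative mode | the ANO string is one |

Let us compare this with Eq. (1.1). By Eq. (1.3), $m_c>m_\lambda-m_e$ close to the critical coupling. By Eq. (1.2), the same holds for all $m_\lambda\ge23\,m_e$, since $7+12\log x<2x-1$ for $x\ge23$. In both regimes there is a band $m_\lambda-m_e<m_\eta<m_c$ which Eq. (1.1) assigns to the ANO phase, but in which the ANO string is unstable.

Eq. (3.7) also suggests why the linear law can be a useful fit. For $e<\lambda<2e$, the exponential tails of the ANO string [15] give $B/q\to m_e$ and $M/p\to m_\lambda$ at large $r$. Hence $\Gamma(\infty)=2e(\lambda-e)$. If the right side of Eq. (3.7) is replaced by this value, one finds exactly $\eta_c=\lambda-e$. Thus Eq. (1.1) amounts to neglecting the variation of $\Gamma$ across the core.

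## 5 Summary and discussion

We have studied type-II semilocal strings with broken $SU(2)$ symmetry by analytic methods. The pair of functions in Eq. (3.4) turns the fluctuation energy into a sum of nonnegative terms for $m_\lambda^2\le m_e^2+m_\eta^2$. We have bounded the threshold from both sides and found that, at both ends, it is a relation between squared masses with a logarithmic factor. We have shown that a ground state exists for every nonzero breaking. For weak breaking we have obtained its tension and polarization, and shown that the strings bind although they are of type II.

Some questions remain open.

We have not shown that the ANO string is the ground state for $m_c\le m_\eta<m_\lambda$, so a first-order transition above $m_c$ is not excluded. It would only enlarge the polarized phase. We have proved that the Higgs zeros of the ground state are separated only for small $m_\eta$. Nor have we determined the sign of $m_c-(m_\lambda-m_e)$ at intermediate mass ratios.

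The distance in Eq. (1.5) grows as $m_e$ or $m_\eta$ decreases, and saturates as $m_\lambda\to\infty$. These trends agree with those observed in Ref. [5], although the values of $m_\eta$ used there are not in the asymptotic regime.

Ref. [5] suggested that a few polarized strings may form a polygon. The trial lumps of flux $k$ in Sec. 4.2 have $2k$ half vortices alternating on a regular polygon. The shapes of the true ground states of flux two and three are still to be determined.

## Appendix A. An inequality for the ANO profile

We prove $rf'\ge f(1-f^2)$ for $\lambda\ge2e$. Use $y=f^2$ as the variable, and put

$$h=\frac{rp}{f},\qquad Y=r^2p^2=yh^2,\qquad Y_0=y(1-y)^2.$$

Both $Y$ and $Y_0$ vanish at $y=0$ and $y=1$. Suppose that $Y-Y_0$ has a negative minimum. At that point $h<1-y$. Eq. (2.6) gives $dY/dy=b^2-r^2M$, so at the minimum

$$r^2M=b^2-1+4y-3y^2\le4y .$$

We differentiate once more, using $r\,dy/dr=2hy$. Since $h<b$ by Eq. (2.5),

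$$y\frac{d^2Y}{dy^2}=-\frac{br^2B}{h}-r^2M\left(\frac1h-\frac y{1-y}\right)<-r^2B-r^2M=\Xi-4y+3y^2,$$

where $\Xi=1-b^2-r^2B<1$. At a minimum, the left side is at least $yY_0''=-4y+6y^2$. Thus $\Xi>3y^2$. It follows that $1-y>2/5$, and hence $\lambda^2r^2\le10y$.

On the other hand, $\Xi(0)=0$ and $\Xi'=2e^2rf^2b-2r(1-b)B\le2e^2rf^2$. Therefore

$$\Xi\le e^2r^2y\le10\,\frac{e^2}{\lambda^2}\,y^2<3y^2,$$

which is a contradiction.

## Appendix B. Bounds on the tension

We prove Eq. (4.3), with $e=1$ and $\mu=\min(\lambda,\eta)$.

**Upper bound.** Let $\bar\mu=\max(\mu,20)$, $R^2=8/\bar\mu^2$ and $\psi=\frac\pi2\min(r/R,1)$. Take $\phi=e^{i\theta}\sin\psi$. Take $\chi=\cos\psi$ if $\mu=\eta$, and $\chi=0$ otherwise. Only the potential term with the smaller coupling then contributes. Choose the axially symmetric gauge field with $B=1$ on $R^2<r^2<R^2+2$ and $B=0$ elsewhere.

In units of $2\pi$, the contributions to $E$ are as follows.

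- The magnetic energy is $1/2$.
- The gradient energy in $r<R$ is $\pi^2/8+\int_0^{\pi/2}\sin^2\psi\,d\psi/\psi$ at most, and this is below $\pi^2/8+1$.
- The potential energy is $\eta^2R^2/16$ in the first case and $\frac12\lambda^2R^2(\frac3{16}-\pi^{-2})$ in the second. Each is at most $1/2$.
- With $\delta=4/\bar\mu^2\le0.01$, the gradient energy in $r>R$ is

$$\frac12\int_0^1\frac{(1-t)^2}{t+\delta}\,dt=\frac12\left[(1+\delta)^2\log\Big(1+\frac1\delta\Big)-\frac32-\delta\right]\le\log\frac{\bar\mu}2-0.7 .$$

The sum is less than $\log\bar\mu+1.9$.

**Lower bound.** Lower both couplings to $\mu$ and use Eq. (2.3). It then suffices to bound $E^{\rm AH}_\mu(\varphi,A)$ for a single field $\varphi$ of winding $|k|\ge2$. We use the method of growing discs [16] and keep track of the constants. Let $X=\nabla\arg\varphi-A$.

For almost every $t\in(0,1)$, the set $|\varphi|=t$ consists of finitely many closed curves, of total length $l(t)$. A closed curve lies in a disc whose radius is a quarter of its length. Two discs that meet lie in one disc whose radius is the sum of theirs. So the set $|\varphi|\le t$ is covered by disjoint discs of total radius $l/4$.

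Dilate these discs by a common factor, merging them when they touch, until the total radius $\rho$ reaches $\sqrt2$. Consider one disc, with radius $r\le\rho$, winding $j$ and magnetic flux $\Phi$. The Schwarz inequality gives

$$r\oint|X|^2+\rho(\sqrt2-\rho)\int_{\rm disc}\frac{B^2}2\ \ge\ \frac1{2\pi}\left[(2\pi j-\Phi)^2+\frac{\sqrt2-\rho}{\rho}\Phi^2\right]\ \ge\ 2\pi j^2\Big(1-\frac\rho{\sqrt2}\Big).$$

We sum over the discs, using $\sum j^2\ge|k|\ge2$, and integrate with the measure $d\rho/\rho=dr/r$. Since $\int_0^{\sqrt2}(\sqrt2-\rho)\,d\rho=1$, we get

$$\int_{|\varphi|>t}|X|^2+\int\frac{B^2}2\ \ge\ 4\pi\left(\log\frac{4\sqrt2}{l}-1\right).$$

This is trivially true if $l\ge4\sqrt2$.

We multiply by $2t$ and integrate over $t$, which bounds $\int(|\varphi|^2|X|^2+B^2/2)$ from below. The remaining terms satisfy

$$\big|\nabla|\varphi|\big|^2+\frac{\mu^2}{2}(1-|\varphi|^2)^2\ge\sqrt2\,\mu\,\big|1-|\varphi|^2\big|\,\big|\nabla|\varphi|\big| .$$

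By the coarea formula,

$$E_\mu^{\rm AH}\ge\int_0^1\left[\sqrt2\,\mu(1-t^2)\,l+8\pi t\Big(\log\frac{4\sqrt2}{l}-1\Big)\right]dt .$$

Minimizing the integrand over $l$, we find

$$E_\mu^{\rm AH}\ge\int_0^18\pi t\log\frac{\mu(1-t^2)}{\pi t}\,dt=2\pi\left(2\log\frac\mu\pi-1\right).$$
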